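\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}
\newcommand{\disc}{\mathrm{DISC}}
\newcommand{\ef}{\mathrm{EF}}
\newcommand{\prop}{\mathrm{PROP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Tight bounds for multi-color discrepancy and for fair division among groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-color discrepancy measures how evenly $k$ colors can be spread over every set of a set system. We determine its worst-case value, up to absolute constants, for all numbers $n$ of sets, $m$ of elements, and $k\geq 2$ of colors. It is $\Theta(\min\{s,\sqrt{s\ln(en/s)}\})$, where $s=\min\{\lceil m/k\rceil,n\}$. This sharpens lower bounds of \citet{CLS25} and \citet{MM26}. We then close the gaps that remained in the related problem of dividing indivisible items among $k$ groups with $n$ agents in total. For all group sizes, there is an allocation that is envy-free up to $O(\sqrt{n-k+1})$ items and an allocation that is proportional up to $O(\sqrt{n/k})$ items. Both bounds match known lower bounds. The first improves a bound of \citet{D26}, which loses a factor of up to $\sqrt{\ln k}$ and, unless $k$ is a prime power, grows with the number of items. The second removes the logarithmic factor from a bound of \citet{SSCK26}. Our main new tool is a form of Spencer's theorem in which the rounding depends continuously on the prescribed shares.
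\end{abstract}

\section{Introduction}
When indivisible items are divided among individuals, envy may be unavoidable, but it can always be kept small. There is an allocation in which any envy disappears once a single item is taken out of the envied bundle \citep{LMMS04,B11}. This property is called envy-freeness up to one item, or EF1.

The guarantee fails when each bundle is shared by a group of agents who value the items differently \citep{KSV20}. One then asks for the least $d$ such that envy-freeness up to $d$ items (EF$d$) is always achievable. The same question arises for proportionality up to $d$ items (PROP$d$), where an agent compares her group's bundle with a $1/k$ share of all items. It also arises for consensus $1/k$-division up to $d$ items (CD$d$), where every agent must find all $k$ bundles nearly equal. \citet{MS22} proved that $d\in O(\sqrt n)$ suffices for all three notions when there are $n$ agents.

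Their proof goes through \emph{multi-color discrepancy}. Here the elements of a system of $n$ sets are given $k$ colors, and each color should appear about $|S|/k$ times in each set $S$. The worst-case error is $O(\sqrt n)$ and $\Omega(\sqrt{n/k})$ by work of \citet{DS03}. \citet{CLS25} raised the lower bound to $\Omega(\sqrt{n/\ln k})$ for large $k$ and $n$, and adapted their random construction to EF$d$ and PROP$d$. They asked for the remaining gaps to be closed.

There has been substantial progress since. \citet{MM26} proved the optimal discrepancy lower bound $\Omega(\sqrt n)$, using $\Theta(nk)$ elements. For EF$d$, \citet{D26} proved a lower bound of $\Omega(\sqrt{n-k})$. For $n>k$, the same paper gives an upper bound of $O(\min\{n-k,\sqrt{(n-k)\ln k}\})$ when $k$ is a prime power. For other values of $k$, this bound is multiplied by $\ln m/\ln k$, where $m\geq k$ is the number of items. For PROP$d$, \citet{SSCK26} proved a lower bound of $\Omega(\sqrt{n/k})$ and an upper bound that exceeds it by a polylogarithmic factor.

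\subsection{Our contribution}
We prove three results. Each is tight up to an absolute constant over the whole range of its parameters.

First, we determine multi-color discrepancy as a function of $n$, $k$, and the number $m$ of elements (Theorem~\ref{thm:disc}). For $m\geq nk$ this recovers the bound of \citet{MM26}, whose order cannot be improved. With fewer elements, it can exceed both earlier lower bounds. For example, \citet{CLS25} use $m\in\Theta(nk/\ln k)$ elements. For this $m$, with $k$ large and $n\geq\ln^2k$, both earlier bounds are $\Omega(\sqrt{n/\ln k})$, while the correct order is $\sqrt{n\ln\ln k/\ln k}$.

Second, the optimal $d$ for EF$d$ is $\Theta(\sqrt{n-k+1})$, for every $k$ and all group sizes (Theorem~\ref{thm:ef}). This is our main technical result. \citet{D26} finds a fair fractional allocation by a topological theorem and then rounds it. The rounding must respect the valuations of all $n$ agents, which costs the factor $\sqrt{\ln k}$. We reverse the two steps. We first round a whole simplex of fractional partitions, continuously in the parameter, while tracking only $O(n-k+1)$ valuations. The topological argument is then applied to partitions that are already almost integral. A sunflower argument removes the dependence on $m$ when $k$ is not prime.

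Third, the optimal $d$ for PROP$d$ is $\Theta(\sqrt{n/k})$, again for all group sizes (Theorem~\ref{thm:prop}). We round in favor of each large group and charge the cost to a set of small groups reserved for it.

In the last two results, the upper bounds are new and the lower bounds are those cited above.

\subsection{Further related work}
Small groups, such as couples, are studied by \citet{GY25}. Our rounding arguments rest on the theorem of \citet{S85} and the partial coloring lemma of \citet{LM15}. The smooth maximum in Section~\ref{sec:ef}, and the way we bound its curvature, come from the proof of Spencer's theorem by \citet{PV23}. What we add is that this potential has enough directions of negative curvature to move a high-dimensional family of points at once.

The topological step descends from necklace splitting \citep{A87} and is closest to the envy-free version of \citet{JPZ21}. It uses the doubly stochastic matrix argument of \citet{G84}. It also turns a bound on an average into a bound for every bundle by equalizing one more function, as in the constraint method of \citet{BFZ14}. Other borrowed ideas are credited where they appear.

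\subsection{Roadmap}
Section~\ref{sec:prelim} contains definitions and standard tools. Section~\ref{sec:disc} treats multi-color discrepancy and consensus division. Section~\ref{sec:ef-prop} treats envy-freeness and proportionality. Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}
We write $[t]=\{1,\dots,t\}$ and use $\one$ for the all-ones vector. A \emph{valuation} on $m$ items is a vector $v\in\R_{\geq0}^m$, and $v(S)=\sum_{j\in S}v(j)$. It is \emph{bounded} if $v\in[0,1]^m$. A number is \emph{fractional} if it lies strictly between $0$ and $1$. A \emph{$k$-allocation} is an ordered partition $(A_1,\dots,A_k)$ of the items into possibly empty bundles.

There are $n$ agents in $k\geq2$ groups of sizes $n_1,\dots,n_k\geq 1$. Agent $i$ has valuation $v_i$ and belongs to group $g(i)$.

\begin{definition}[fairness up to $d$ items]
A $k$-allocation is
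\begin{itemize}
\item \emph{EF}$d$ if, for every agent $i$ and every $h\in[k]$, some set $B$ of at most $d$ items satisfies $v_i(A_{g(i)})\geq v_i(A_h\setminus B)$;
\item \emph{PROP}$d$ if, for every agent $i$, some set $B$ of at most $d$ items outside $A_{g(i)}$ satisfies $v_i(A_{g(i)}\cup B)\geq v_i([m])/k$;
\item \emph{CD}$d$ if, for every agent $i$ and all $h,\ell\in[k]$, some set $B$ of at most $d$ items satisfies $v_i(A_h)\geq v_i(A_\ell\setminus B)$. Groups play no role in this notion.
\end{itemize}
We let $\ef(n_1,\dots,n_k)$ and $\prop(n_1,\dots,n_k)$ be the least $d$ for which every instance with these group sizes has an \emph{EF}$d$ and a \emph{PROP}$d$ allocation, respectively.
\end{definition}

\begin{definition}[multi-color discrepancy]
The discrepancy of a coloring $\chi:[m]\to[k]$ on sets $S_1,\dots,S_n\subseteq[m]$, not necessarily distinct, is
\[
\max_{h\in[k]}\max_{i\in[n]}\Bigl|\,|\chi^{-1}(h)\cap S_i|-|S_i|/k\,\Bigr|.
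\]
We let $\disc(n,m,k)$ be the least real $d$ such that every such system has a coloring of discrepancy at most $d$.
\end{definition}

Table~\ref{tab:results} compares our bounds with earlier ones. Constants in asymptotic notation are absolute unless we say otherwise.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|c|}\hline
quantity & tight bound & previous bound on the side we improve\\\hline
$\disc(n,m,k)$ & $\Theta\bigl(\min\{s,\sqrt{s\ln\frac{en}{s}}\}\bigr)$ & $\Omega(\sqrt s)$ and $\Omega\bigl(\sqrt{\frac mk\ln\frac{nk}{m\ln k}}\bigr)$\\
$\ef(n_1,\dots,n_k)$ & $\Theta(\sqrt{n-k+1})$ & $O(\sqrt n)$ and $O\bigl(\min\{n-k,\sqrt{(n-k)\ln k}\}\cdot\frac{\ln m}{\ln k}\bigr)$\\
$\prop(n_1,\dots,n_k)$ & $\Theta(\sqrt{n/k})$ & $O\bigl(\sqrt{n/k}\,\bigl(1+\ln^{3/4}\frac{k\max_hn_h}{n}\bigr)\bigr)$\\\hline
\end{tabular}
\caption{Here $s=\min\{\lceil m/k\rceil,n\}$. In the first row, $\Omega(\sqrt s)$ follows from the construction of \citet{MM26}, and the other bound is stated in a footnote of \citet{CLS25}. The bounds in the second row are due to \citet{MS22} and, for $n>k$, \citet{D26}; the factor $\ln m/\ln k$ is absent for prime powers $k$. The bound in the third row is due to \citet{SSCK26}.}
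\label{tab:results}
\end{table}

We use the following known results.

\begin{lemma}[reverse Chernoff bound; \citealp{KY15}]\label{lem:chernoff}
Let $X$ be binomial with $t$ trials and success probability $1/2$. If $0<\eps\leq1/2$ and $\eps^2t\geq6$, then $\Pr[X\geq(1+\eps)t/2]\geq\exp(-9\eps^2t/2)$.
\end{lemma}

\begin{lemma}[partial coloring; \citealp{LM15}]\label{lem:partial}
Let $a_1,\dots,a_r\in\R^q$ and $x\in[0,1]^q$, and let $\lambda\geq0$ satisfy $r\exp(-\lambda^2/16)\leq q/16$. Then some $y\in[0,1]^q$ has at most $q/2$ fractional coordinates and satisfies $|a_i\cdot(y-x)|\leq\lambda\|a_i\|_2$ for all $i$.
\end{lemma}

\begin{lemma}[\citealp{S85,LSV86}]\label{lem:spencer}
Let $a_1,\dots,a_r,x\in[0,1]^q$ and $q'=\min\{q,r\}$. Then some $y\in\{0,1\}^q$ satisfies $|a_i\cdot(y-x)|=O(\sqrt{q'\ln(er/q')})$ for all $i$. In particular, the error is $O(\sqrt r)$.
\end{lemma}

We also use the recursive method of \citet{DS03}. The \emph{halving tree} $T_k$ has a root of weight $k$. A node $u$ of weight $\kappa_u\geq2$ has two children, of weights $\lfloor\kappa_u/2\rfloor$ and $\lceil\kappa_u/2\rceil$, and the $k$ leaves have weight $1$. We place an item set $M$ at the root and repeatedly split the set $M_u$ at a node between its children. The \emph{error} of this split for a valuation $v$ is $|v(M_{u'})-\frac{\kappa_{u'}}{\kappa_u}v(M_u)|$, which is the same for both children $u'$. Splits are obtained from Lemma~\ref{lem:spencer} with $x=\frac{\kappa_{u'}}{\kappa_u}\one$.

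\begin{lemma}\label{lem:tree}
Let $u^*$ be a node of $T_k$. If the split at every proper ancestor $u$ of $u^*$ has error at most $E\sqrt{\kappa_u}$ for $v$, then $|v(M_{u^*})/\kappa_{u^*}-v(M)/k|\leq12E$.
\end{lemma}
\begin{proof}
A child has between $1/3$ and $2/3$ of the weight of its parent. Passing from $u$ to a child therefore changes $v(M_u)/\kappa_u$ by at most $3E/\sqrt{\kappa_u}$. These changes sum to at most $\frac{3E}{\sqrt2}\sum_{\ell\geq0}(2/3)^{\ell/2}\leq12E$.
\end{proof}

In particular, any $r$ bounded valuations admit a $k$-allocation in which each of them satisfies
\begin{equation}\label{eq:consensus}
|v(A_h)-v([m])/k|=O(\sqrt r)\qquad\text{for all }h\in[k].
\end{equation}

\section{A tight bound for multi-color discrepancy}\label{sec:disc}
\begin{theorem}\label{thm:disc}
Let $n,m\geq1$ and $k\geq2$ be integers, and let $s=\min\{\lceil m/k\rceil,n\}$. Then
\[
\disc(n,m,k)\in\Theta\left(\min\left\{s,\sqrt{s\ln\frac{en}{s}}\right\}\right).
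\]
\end{theorem}

The lower bound combines the random sets of \citet{CLS25} with the repeated elements of \citet{MM26}. Repetition lets us replace a union bound over $k^m$ colorings by one over at most $4^s$ descriptions of the least used color. The upper bound is a routine use of the halving tree.

\begin{proof}
We start with the lower bound. A set with one element forces discrepancy $1-1/k\geq1/2$, so we may assume $s\geq48$.

Create $s$ \emph{types} with $\lfloor k/2\rfloor$ elements each. This uses at most $sk/2\leq(s-1)k<m$ elements, and the other elements will belong to no set. Put $\alpha=\lfloor k/2\rfloor/k\in[1/3,1/2]$. For $T\subseteq[s]$, let $S(T)$ consist of all elements whose type is in $T$. Suppose that color $h$ is given to $z_j$ elements of type $j$, and let $y=z-\alpha\one$. Then
\[
|\chi^{-1}(h)\cap S(T)|-|S(T)|/k=\sum_{j\in T}y_j=:y(T).
\]
We distinguish two cases according to $L=\ln(n/s)$.

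\emph{Case 1: $L<108$.} Here a bound of $\Omega(\sqrt s)$ is enough, and we repeat the argument of \citet{MM26}. Take a power of two $q\in(s/2,s]$ and a $q\times q$ Hadamard matrix $H$ whose first row is $\one$. Use the $q\leq n$ sets $S(T_i)$ with $T_i=\{j\in[q]:H_{ij}=1\}$. Fix any color and restrict $y$ to $[q]$. Every $|y_j|$ is at least $1/3$, so $\|Hy\|_\infty\geq\|y\|_2\geq\sqrt q/3$. Since $(Hy)_i=2y(T_i)-y(T_1)$, some $|y(T_i)|$ is at least $\sqrt q/9$.

\emph{Case 2: $L\geq108$.} Let $Z$ be the set of vectors $z\in\Z_{\geq0}^s$ with $\sum_jz_j\leq\alpha s$. Then $|Z|\leq\binom{2s}{s}\leq4^s$. There are $\alpha sk$ typed elements, so every coloring has a color whose vector lies in $Z$. Set $\eps=\min\{1/2,\sqrt{L/(9s)}\}$.

\begin{claim}\label{clm:random}
For every $z\in Z$, a uniformly random $T\subseteq[s]$ satisfies $y(T)\leq-\eps s/12$ with probability at least $\frac12\sqrt{s/n}$.
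\end{claim}
\begin{proof}
Let $J=\{j:z_j=0\}$ and $t=|J|$, so that $s/2\leq t\leq s$. Put $\xi_j=1$ for $j\in T$ and $\xi_j=-1$ otherwise. Since $\sum_jy_j\leq0$,
\[
y(T)\leq\frac12\sum_{j\in[s]}\xi_jy_j=\frac12\sum_{j\notin J}\xi_jy_j-\alpha\Bigl(|T\cap J|-\frac t2\Bigr).
\]
The two terms on the right are independent. By symmetry, the first is non-positive with probability at least $1/2$. We have $\eps^2t\geq\min\{s/8,L/18\}\geq6$ and $9\eps^2t/2\leq L/2$. By Lemma~\ref{lem:chernoff}, $|T\cap J|-t/2\geq\eps t/2$ with probability at least $e^{-L/2}=\sqrt{s/n}$. When both events occur, $y(T)\leq-\alpha\eps t/2\leq-\eps s/12$.
\end{proof}

Draw $T_1,\dots,T_n$ independently and uniformly. The probability that some $z\in Z$ has $y(T_i)>-\eps s/12$ for all $i$ is at most $4^s\exp(-\sqrt{ns}/2)<1$. So, for some choice of the sets $S(T_i)$, every coloring has discrepancy at least $\eps s/12=\min\{s/24,\sqrt{sL}/36\}$. As $L\geq\frac12\ln(en/s)$, the lower bound follows.

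We turn to the upper bound. For $s=n$ it is (\ref{eq:consensus}). Otherwise, add elements that lie in no set until $m=ks$. Any coloring whose classes have size $s$ has discrepancy at most $s$.

For the second term, we use $T_k$ and maintain $|M_u|=\kappa_us$. At node $u$, apply Lemma~\ref{lem:spencer} to the $n$ indicator vectors and to $\one$. Here $s\leq q'\leq\kappa_us$, so the error is $O(\sqrt{\kappa_us\ln(en/s)})$. Then move elements between the two parts to make their sizes exact. Because $\one$ was included, this at most doubles the error bound. Lemma~\ref{lem:tree} now gives discrepancy $O(\sqrt{s\ln(en/s)})$.
\end{proof}

Following \citet{MS22}, regard each set as an agent who values its elements at $1$ and the others at $0$. In a CD$d$ allocation, her values for any two bundles differ by at most $d$, so each is within $d$ of their average. This gives the following consequence.

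\begin{theorem}\label{thm:cd}
For $n,m,k,s$ as in Theorem~\ref{thm:disc}, there are $n$ binary valuations on $m$ items for which a \emph{CD}$d$ $k$-allocation exists only if $d\in\Omega(\min\{s,\sqrt{s\ln(en/s)}\})$.
\end{theorem}

\section{Tight bounds for envy-freeness and proportionality}\label{sec:ef-prop}
In both theorems of this section, $k\geq2$ and $n_1,\dots,n_k\geq1$ are arbitrary integers, $n=n_1+\dots+n_k$, and the number of items is unrestricted.

\begin{theorem}\label{thm:ef}
$\ef(n_1,\dots,n_k)\in\Theta(\sqrt{n-k+1})$.
\end{theorem}

\begin{theorem}\label{thm:prop}
$\prop(n_1,\dots,n_k)\in\Theta(\sqrt{n/k})$.
\end{theorem}

The lower bounds are known. A single item valued by everyone shows that both quantities are at least $1$. \citet[Theorem~1]{D26} proves $\ef(n_1,\dots,n_k)\geq\frac1{96}\sqrt{(n-k)/2-1}$ whenever $n\geq k+4$. \citet[Theorem~2]{SSCK26} prove $\prop(n_1,\dots,n_k)\in\Omega(\sqrt{n/k})$ for all group sizes. We prove the upper bounds.

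\subsection{Proof of Theorem~\ref{thm:ef}}\label{sec:ef}
We work in the auxiliary setting of \citet{D26}. There are $t\geq1$ bounded \emph{common} valuations $w_1,\dots,w_t$, which form the rows of a matrix $W$. There is also one bounded \emph{private} valuation $v_h$ for each bundle $h$. Call an allocation \emph{$D$-good} if
\[
|w_i(A_h)-w_i(A_\ell)|\leq D\qquad\text{and}\qquad v_h(A_h)\geq v_h(A_\ell)-D
\]
for all $i\in[t]$ and all bundles $h,\ell$. The bundle-wise union of a $D$-good and a $D'$-good allocation of disjoint item sets is $(D+D')$-good. The core of the proof is the following statement.

\begin{lemma}\label{lem:good}
For all $k\geq2$, $t\geq1$, and $m$, there is an $O(\sqrt t)$-good $k$-allocation.
\end{lemma}

We first construct the continuous rounding. We then prove Lemma~\ref{lem:good} for primes, extend it to all $k$, and deduce the theorem.

\paragraph{Continuous rounding.}
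Fix an integer $N\geq2$ and let
\[
\Delta=\Bigl\{z\in\R_{\geq0}^N:\sum_az_a=1\Bigr\},\qquad
P=\Bigl\{x\in\R_{\geq0}^{N\times m}:\sum_ax_{aj}=1\text{ for all }j\in[m]\Bigr\}.
\]
A point $x\in P$ divides the items fractionally into $N$ \emph{pieces}, namely its rows $x_1,\dots,x_N$. We measure the distance from integrality by $Q(y)=\sum_jy_j(1-y_j)$ for $y\in[0,1]^m$, and we put $Q(x)=\sum_aQ(x_a)$.

\begin{lemma}\label{lem:continuous}
There is a continuous map $x:\Delta\to P$ such that, for every $z\in\Delta$,
\begin{enumerate}
\item[(a)] $x_a(z)=0$ whenever $z_a=0$;
\item[(b)] $Q(x(z))\leq N+4$;
\item[(c)] $\sum_a\|W(x_a(z)-z_a\one)\|_\infty\leq182N\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from the map $x_a(z)=z_a\one$ and deform it while controlling a potential. For $b\in\R^{2t}$, define
\[
\Phi(b)=\min_{\beta>\max_ib_i}\Bigl(\beta+\sum_{i=1}^{2t}\frac1{\beta-b_i}\Bigr).
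\]
The minimizer is the unique $\beta>\max_ib_i$ for which the numbers $\rho_i=(\beta-b_i)^{-2}$ sum to $1$. By the implicit function theorem, $\Phi$ is smooth. Also $\Phi(b)\geq\max_ib_i$ and $\Phi(0)=2\sqrt{2t}$. Holding $\beta$ at its optimal value for $b$ gives a function that is at least $\Phi$ near $b$ and equals $\Phi$ at $b$. Comparing Hessians at $b$ yields
\begin{equation}\label{eq:hessian}
\nabla^2\Phi(b)\preceq2\operatorname{diag}\bigl(\rho_1^{3/2},\dots,\rho_{2t}^{3/2}\bigr).
\end{equation}

Next, let
\[
f(q)=100\int_0^q\frac{e^{-\tau/t}}{\sqrt{1+\tau}}\,d\tau.
\]
This function is smooth, strictly increasing, and concave on $(-1,\infty)$, and $0\leq f(q)\leq100\sqrt{\pi t}$ for $q\geq0$. Let $U$ be the matrix whose rows $u_1,\dots,u_{2t}$ are the vectors $\pm w_i$. Our potential is
\[
\Psi(z,x)=\sum_{a=1}^N\Bigl(\Phi\bigl(U(x_a-z_a\one)\bigr)+f\bigl(Q(x_a)\bigr)\Bigr).
\]
It is smooth on a neighborhood of $\Delta\times P$ and is at least the left-hand side of (c). For the initial map, it is at most $181N\sqrt t$. All derivatives below are taken with respect to $x$.

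Let $\mathcal T(x)$ be the space of $N\times m$ matrices that are supported on the fractional entries of $x$ and have zero column sums.

\begin{claim}\label{clm:curvature}
At every $(z,x)\in\Delta\times P$, the Hessian $\nabla^2\Psi$ is negative definite on a subspace of $\mathcal T(x)$ of dimension at least $Q(x)$.
\end{claim}
\begin{proof}
The Hessian is block diagonal, with one block for each piece. Consider a piece $x_a$ with $\nu\geq1$ fractional entries, and a vector $\eta$ supported on these entries. By (\ref{eq:hessian}) and the concavity of $f$, the quadratic form of this block at $\eta$ is at most
\begin{equation}\label{eq:block}
2\sum_i\rho_i^{3/2}(u_i\cdot\eta)^2-2f'(Q(x_a))\|\eta\|_2^2.
\end{equation}
We show that at most $\nu/4$ linear conditions make (\ref{eq:block}) negative for all $\eta\neq0$. If $\nu\geq4t$, the conditions $W\eta=0$ suffice.

Suppose that $\nu<4t$. At most $\nu/8$ indices $i$ have $\rho_i>8/\nu$. For each of them, require $u_i\cdot\eta=0$. The other indices contribute to the sum in (\ref{eq:block}) a positive semidefinite form in $\nu$ variables. Its trace is at most $2\nu\sqrt{8/\nu}$, because $\|u_i\|_\infty\leq1$ and $\sum_i\rho_i=1$. So at most $\nu/8$ of its eigenvalues exceed $16\sqrt{8/\nu}$. Require $\eta$ to be orthogonal to the corresponding eigenvectors. The first term of (\ref{eq:block}) is then at most $46\|\eta\|_2^2/\sqrt\nu$. On the other hand, $Q(x_a)\leq\nu/4<t$ gives
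\[
2f'(Q(x_a))\geq\frac{200}{e\sqrt{5\nu/4}}>\frac{65}{\sqrt\nu}.
\]
Hence (\ref{eq:block}) is negative.

Now let $\nu^*$ be the total number of fractional entries of $x$. Taking the direct sum over the pieces gives a subspace of dimension at least $3\nu^*/4$ on which $\nabla^2\Psi$ is negative definite. A column of $x$ with a fractional entry has at least two of them. Zero column sums therefore impose at most $\nu^*/2$ further conditions. The remaining dimension is at least $\nu^*/4\geq Q(x)$.
\end{proof}

Once there are more negative directions than parameters, one of them can be chosen continuously.

\begin{claim}\label{clm:selection}
Let $K\subseteq\Delta$ be compact. Let $H(z)$, $z\in K$, be a continuous family of symmetric matrices, each with at least $N$ negative eigenvalues. Then there is a continuous family of unit vectors $\xi(z)$ with $\xi(z)^\top H(z)\xi(z)<0$ for all $z\in K$.
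\end{claim}
\begin{proof}
Constants in this proof may depend on $N$ and on the family. By compactness, there is a $c>0$ such that every $H(z)$ has at least $N$ eigenvalues below $-3c$. Approximate $H(z)+cI$ on $K$, within $c$ in operator norm, by a symmetric matrix $G(z)$ with polynomial entries. Then $H(z)\preceq G(z)$, and $G(z)$ has at least $N$ eigenvalues below $-c$.

Obtain $G^-(z)$ from $G(z)$ by replacing its positive eigenvalues with $0$. This is the Euclidean projection onto the convex cone of negative semidefinite matrices. Hence $G^-$ is Lipschitz in $z$, say with constant $C$.

Choose $\zeta$ uniformly from the unit ball, and let $\delta>0$ be small. For a fixed $z$, the event $\|G^-(z)\zeta\|_2\leq C\delta$ confines $N$ orthonormal coordinates of $\zeta$ to $[-C\delta/c,C\delta/c]$. It thus has probability $O(\delta^N)$, uniformly in $z$. Since $\Delta$ has dimension $N-1$, the set $K$ contains a $\delta$-net of size $O(\delta^{-(N-1)})$. So, for small $\delta$, some $\zeta$ avoids this event at every point of the net. By the Lipschitz bound, $G^-(z)\zeta\neq0$ for all $z\in K$.

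Put $\xi(z)=G^-(z)\zeta/\|G^-(z)\zeta\|_2$. This vector lies in the span of the eigenvectors of $G(z)$ with negative eigenvalues. Therefore $\xi^\top H\xi\leq\xi^\top G\xi<0$.
\end{proof}

We now describe the deformation. For $x\in P$, define a linear map $L_x$ on $\R^{N\times m}$ by
\[
(L_x\xi)_{aj}=x_{aj}\Bigl(\xi_{aj}-\sum_{a'}x_{a'j}\xi_{a'j}\Bigr).
\]
It depends continuously on $x$ and takes values in $\mathcal T(x)$. It is onto $\mathcal T(x)$: a preimage of $\eta$ has entries $\eta_{aj}/x_{aj}$ where $x$ is fractional and $0$ elsewhere. If $\|\xi\|_2\leq1/2$, then $x+L_x\xi$ belongs to $P$ and vanishes wherever $x$ does.

Let $B(z,x)=L_x^\top\,\nabla^2\Psi(z,x)\,L_x$. By Claim~\ref{clm:curvature}, this matrix has at least $N+2$ negative eigenvalues on the compact set $\{(z,x):Q(x)\geq N+2\}$. Hence there is a $\gamma>0$ such that it has at least $N+2$ eigenvalues below $-\gamma$ throughout that set.

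Fix a small $\eps\in(0,1/2]$. Given a continuous map $x:\Delta\to P$, one \emph{step} is as follows. Let $K=\{z:Q(x(z))\geq N+2\}$. For $z\in K$, put
\[
H(z)=B+\gamma I+\Lambda\,(g_1g_1^\top+g_2g_2^\top),\qquad g_1=L_x^\top\nabla\Psi,\quad g_2=L_x^\top\nabla Q,
\]
where everything is evaluated at $(z,x(z))$ and $\Lambda=\eps^{-6}(1+\max_{\Delta\times P}\|B\|)$. The last term has rank at most two, so $H(z)$ has at least $N$ negative eigenvalues. Take $\xi(z)$ from Claim~\ref{clm:selection} and set $\eta(z)=L_{x(z)}\xi(z)$. The inequality $\xi^\top H\xi<0$ implies
\begin{equation}\label{eq:direction}
\eta^\top(\nabla^2\Psi)\eta<-\gamma,\qquad|\nabla\Psi\cdot\eta|\leq\eps^3,\qquad|\nabla Q\cdot\eta|\leq\eps^3.
\end{equation}
Since $\nabla^2\Psi$ is bounded, the first inequality also gives $\|\eta\|_2^2\geq\gamma'$ for a fixed $\gamma'>0$. Replace $x(z)$ with
\[
x(z)+\eps\,\theta(z)\,\eta(z),\qquad\text{where }\theta(z)=\min\{1,Q(x(z))-N-2\},
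\]
for $z\in K$, and leave it unchanged outside $K$. The new map takes values in $P$ and keeps all zero entries. It is continuous, because $\theta$ vanishes on the boundary of $K$ relative to $\Delta$.

By (\ref{eq:direction}) and Taylor's theorem, the step changes $\Psi$ at a point $z\in K$ by at most
\[
\eps^4-\tfrac12\gamma\eps^2\theta^2+C'\eps^3\theta^3,
\]
and it changes $Q$ by at most $\eps^4-\gamma'\eps^2\theta^2$. The constants $\gamma,\gamma',C'$ come from compactness of $\Delta\times P$. They depend on $W$ and $N$, but not on $\eps$ or on the current map. So, for small enough $\eps$, every step has the following two properties at every $z$:
\begin{itemize}
\item neither $\Psi$ nor $Q$ increases by more than $\eps^4$;
\item if $Q\geq N+3$, then $Q$ decreases by at least $\gamma'\eps^2/2$.
\end{itemize}
In particular, once $Q(x(z))\leq N+4$ holds, it continues to hold. Initially $Q\leq m$, so (b) holds for all $z$ after $\lceil2m/(\gamma'\eps^2)\rceil$ steps. For small enough $\eps$, these steps increase $\Psi$ by at most $1$ in total, which gives (c). Property (a) holds throughout.
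\end{proof}

\paragraph{A prime number of bundles.}
Let $p$ be prime. Let $J$ be the space of pairs $(z,c)\in\Delta\times\Z_p^N$, where the label $c_a$ is disregarded when $z_a=0$. This is the $N$-fold join of $p$ points, and it is $(N-2)$-connected. The group $\Z_p$ acts freely on $J$ by shifting all labels. We use the theorem of \citet{Do83} in the following form (see also \citealp[Chapter~6]{M03}). \emph{If $\Z_p$ acts orthogonally on a space $V$ of dimension at most $N-1$ and fixes no non-zero vector, then every continuous equivariant map $J\to V$ has a zero.}

\begin{lemma}\label{lem:prime}
For every prime $p$, there is an $O(\sqrt t)$-good $p$-allocation.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:continuous} with $N=3(p-1)+1$. For $(z,c)\in J$ and $h\in\Z_p$, merge the pieces with label $h$ and record their total share and error:
\[
y_h=\sum_{a:c_a=h}x_a(z),\qquad
\sigma_h=\sum_{a:c_a=h}z_a,\qquad
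\beta_h=\sum_{a:c_a=h}\Bigl(\|W(x_a(z)-z_a\one)\|_\infty+Q(x_a(z))\Bigr).
\]
By (a), a piece with $z_a=0$ contributes nothing. So these functions are well defined and continuous on $J$. For each private valuation $v_i$, $i\in[p]$, let $(\pi_{ih})_{h\in\Z_p}$ be the probability vector proportional to
\[
\max\Bigl\{0,\;1+v_i\cdot y_h-\max_{\ell}v_i\cdot y_\ell\Bigr\}.
\]
One of these numbers equals $1$, so $\pi_{ih}$ is continuous on $J$. Put $\delta_h=\sum_i\pi_{ih}$.

Subtract from each of the vectors $\sigma,\beta,\delta\in\R^p$ its mean. This gives a continuous map from $J$ to the space $V$ of triples of zero-sum vectors, which has dimension $3(p-1)=N-1$. The map is equivariant under cyclic shifts, and the shifts fix no non-zero vector of $V$. By Dold's theorem, there is a point of $J$ at which $\sigma$, $\beta$, and $\delta$ are all constant vectors.

At this point $\sigma_h=1/p$ and $\delta_h=1$ for all $h$. By (b) and (c), every $\beta_h$ is at most $E:=550\sqrt t$. The triangle inequality and the subadditivity of $u\mapsto u(1-u)$ on non-negative numbers give
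\begin{equation}\label{eq:fractional}
\|W(y_h-\one/p)\|_\infty\leq E\qquad\text{and}\qquad Q(y_h)\leq E.
\end{equation}
The matrix $(\pi_{ih})$ is doubly stochastic, so its support contains a perfect matching. We renumber the bundles along this matching and obtain
\begin{equation}\label{eq:envy}
v_h\cdot y_h\geq v_h\cdot y_\ell-1\qquad\text{for all }h,\ell.
\end{equation}

It remains to round. First give bundle $h$ all items $j$ with $y_{hj}>1/2$. The indicator vector of these items has $\ell_1$-distance $\sum_j\min\{y_{hj},1-y_{hj}\}\leq2Q(y_h)\leq2E$ from $y_h$. The items still unassigned have total weight at most $2E$ in each $y_h$, so there are at most $2pE$ of them. Distribute them evenly. The indicator vector of each final bundle is then within $\ell_1$-distance $4E+1$ of $y_h$. Since all valuations are bounded, (\ref{eq:fractional}) and (\ref{eq:envy}) show that the allocation is $O(\sqrt t)$-good.
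\end{proof}

\paragraph{Any number of bundles.}
As in \citet{D26}, we add dummy bundles to reach a nearby prime and then reallocate their contents. On its own, this takes $O(\ln m/\ln k)$ rounds. The next lemma lets us assume that $m$ is polynomial in $k$. It uses the classical link between sunflowers and disjoint sets with equal sums \citep{ES78}.

\begin{lemma}\label{lem:sunflower}
If $k\geq\max\{t,64\}$, then some set containing all but at most $k^{16}$ of the items has a $1$-good $k$-allocation.
\end{lemma}
\begin{proof}
Suppose that $\mu>k^{16}$ items are unallocated, and let $r=8k$. Classify the $r$-element sets $S$ of unallocated items by the integers $\lfloor\mu^2v(S)\rfloor$, where $v$ ranges over the at most $2k$ common and private valuations. There are at most $(r\mu^2+1)^{2k}\leq\mu^{6k}$ classes and at least $(\mu/r)^r$ sets. So some class has size at least
\[
\mu^{2k}/r^r>(k^4/r)^r\geq(rk)^r>r!\,(k-1)^r.
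\]
By the sunflower lemma of \citet{ER60}, any family of more than $r!\,(k-1)^r$ sets of size $r$ contains $k$ distinct sets whose pairwise intersections all coincide. Remove this common intersection from each of them. We get $k$ disjoint non-empty sets whose values differ by less than $\mu^{-2}$ under every valuation. Add one of them to each bundle, and repeat. As $\mu$ strictly decreases, the errors sum to less than $\sum_{\mu\geq2}\mu^{-2}<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
\citet{BHP01} show that $[x-x^{0.525},x]$ contains a prime for all large $x$. So there is an absolute constant $k_0\geq64$ such that $[k,k+k^{2/3}]$ contains a prime $p$ whenever $k\geq k_0$.

If $k<\max\{t,k_0\}$, apply (\ref{eq:consensus}) to all $k+t=O(t)$ valuations. Otherwise, apply Lemma~\ref{lem:sunflower}, which leaves at most $k^{16}$ items. Add $p-k$ private valuations equal to zero, and add $\one$ to the common valuations. Lemma~\ref{lem:prime} provides a positive integer $D=O(\sqrt t)$ such that every item set has a $D$-good $p$-allocation.

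In each round, take such an allocation of the $\mu$ remaining items and keep the $k$ bundles of the original private valuations. Every bundle has at most $\mu/p+D$ items, so at most $k^{-1/3}\mu+k^{2/3}D$ items remain. After $48$ rounds, at most $1+2k^{2/3}D\leq kD$ items remain, and we give at most $D$ of them to each bundle. The union of all these allocations is $(49D+1)$-good.
\end{proof}

\paragraph{Arbitrary valuations.}
The last step is the reduction of \citet[Lemma~2]{D26}, which builds on \citet{MS22}. We include it for completeness.

By Lemma~\ref{lem:good}, there is a positive integer $D=O(\sqrt{n-k+1})$ such that $D$-good $k$-allocations always exist with $2(n-k)$ common valuations. We add worthless items as needed and use the convention $0/0=0$. Choose a leader in each group. For $D$ rounds, the leaders take turns picking a favorite remaining item. Let $R_h$ be the $D$ items picked by the leader of group $h$, and let $M'$ be the set of unpicked items.

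For a leader $i$, let $\theta_i$ be her largest value for an item of $M'$. Use $v_i/\theta_i$ on $M'$ as the private valuation of her group. For any other agent $i$, let $L_i$ be her $2kD$ best items in $M'$, and let $\theta_i$ be her least value for an item of $L_i$. She contributes two common valuations on $M'$: the indicator of $L_i$, and the valuation that is $0$ on $L_i$ and $v_i/\theta_i$ elsewhere. Take a $D$-good allocation $(B_1,\dots,B_k)$ of $M'$ and put $A_h=R_h\cup B_h$.

The leader $i$ of group $h$ values each item of $R_h$ at least $\theta_i$. So, for every $\ell$,
\[
v_i(A_h)\geq D\theta_i+v_i(B_h)\geq v_i(B_\ell)=v_i(A_\ell\setminus R_\ell).
\]
For any other agent $i$ of group $h$, every $B_\ell$ contains between $D$ and $3D$ items of $L_i$. Hence
\[
v_i(A_h)\geq D\theta_i+v_i(B_h\setminus L_i)\geq v_i(B_\ell\setminus L_i),
\]
and $B_\ell\setminus L_i$ is obtained from $A_\ell$ by removing at most $4D$ items. The allocation is EF$(4D)$, which proves Theorem~\ref{thm:ef}.\qed

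\subsection{Proof of Theorem~\ref{thm:prop}}
Proportionality limits only how much value an agent can lose. \citet{SSCK26} exploit this by giving extra items to the agents most exposed to rounding errors. We use a fractional version of this idea before every application of partial coloring.

\begin{lemma}\label{lem:onesided}
There is an absolute constant $C$ with the following property. For all $a_1,\dots,a_r,x\in[0,1]^q$ and $c>0$, some $y\in\{0,1\}^q$ satisfies
\[
-Cc\leq a_i\cdot(y-x)\leq C(c+r/c)\qquad\text{for all }i\in[r].
\]
\end{lemma}
\begin{proof}
While $x$ has more than $r$ fractional coordinates, move these coordinates in a direction orthogonal to all $a_i$ until one of them becomes integral. Then run phases $\ell=0,1,\dots$ until $x$ is integral. At the start of phase $\ell$, the set $F$ of fractional coordinates has size at most $r/2^\ell$. Put
\[
\delta_\ell=2^{\ell/2}/c\qquad\text{and}\qquad\lambda_\ell^2=16(\ell+5)\ln2.
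\]
First replace $x_j$ with $\min\{1,x_j+\delta_\ell\}$ for every $j\in F$. Let $F'$ be the set of coordinates that are still fractional. If $|F'|>r/2^{\ell+1}$, apply Lemma~\ref{lem:partial} on $F'$ with $\lambda=\lambda_\ell$. This is allowed, since $r\exp(-\lambda_\ell^2/16)=r/2^{\ell+5}<|F'|/16$. In either case, at most $r/2^{\ell+1}$ fractional coordinates remain.

Fix $i$ and let $\sigma=\sum_{j\in F'}a_{ij}\geq\sum_{j\in F'}a_{ij}^2$. The first operation raises $a_i\cdot x$ by an amount between $\delta_\ell\sigma$ and $\delta_\ell|F|$. The second changes it by at most $\lambda_\ell\sqrt\sigma\leq\delta_\ell\sigma+\lambda_\ell^2/(4\delta_\ell)$. The net change in the phase therefore lies between
\[
-\frac{\lambda_\ell^2}{4\delta_\ell}\qquad\text{and}\qquad\frac{2\delta_\ell r}{2^\ell}+\frac{\lambda_\ell^2}{4\delta_\ell}.
\]
The lemma follows from $\sum_\ell\lambda_\ell^2/\delta_\ell=O(c)$ and $\sum_\ell\delta_\ell r/2^\ell=O(r/c)$.
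\end{proof}

We now use the halving tree. As in \citet{MM26}, each split takes into account only the agents below the node being split. We arrange the groups so that no group pays for more than one application of Lemma~\ref{lem:onesided}.

\begin{lemma}\label{lem:propbounded}
If all valuations are bounded, some $k$-allocation satisfies $v_i(A_{g(i)})\geq v_i([m])/k-O(\sqrt{n/k})$ for every agent $i$.
\end{lemma}
\begin{proof}
Let $b=2n/k$. Call group $h$ \emph{large} if $n_h>b$, and \emph{small} otherwise. For a large group, let $d_h=\lceil\log_2(n/n_h)\rceil$. Then $2^{d_h}<2n/n_h<k$, and the numbers $2^{-d_h}$ sum to at most $1$.

Whenever $2^d\leq k$, the tree $T_k$ has $2^d$ nodes at depth $d$, each of weight at least $\lfloor k/2^d\rfloor\geq k/2^{d+1}$. By Kraft's theorem on prefix codes, we can \emph{mark} a node $u_h$ of depth $d_h$ for each large group $h$ so that the marked nodes have disjoint subtrees. Their weights satisfy
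\[
\kappa_{u_h}\geq\frac{k}{2^{d_h+1}}>\frac{kn_h}{4n}=\frac{n_h}{2b}.
\]
Place each large group $h$ at a leaf of the subtree of $u_h$, and place the small groups at the other leaves, one per leaf. Consider a node $u$ with no marked proper ancestor. Its subtree contains at most $2b\kappa_u$ agents of large groups and at most $b\kappa_u$ agents of small groups.

Split the items down the tree, stopping at marked nodes and at leaves. At node $u$, apply Lemma~\ref{lem:spencer} to the at most $3b\kappa_u$ valuations in its subtree. By Lemma~\ref{lem:tree}, at every node $u$ where we stop, all agents $i$ in its subtree satisfy
\begin{equation}\label{eq:cluster}
v_i(M_u)/\kappa_u\geq v_i([m])/k-O(\sqrt b).
\end{equation}
If $u$ is a leaf, its group receives $M_u$.

Otherwise, $u=u_h$ is marked and has weight $\kappa\geq2$. Apply Lemma~\ref{lem:onesided} on $M_u$ to the valuations in this subtree, with $x=\one/\kappa$ and $c=\sqrt b$. We obtain a bundle $A_h\subseteq M_u$ such that all these valuations satisfy
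\[
-C\sqrt b\leq v_i(A_h)-v_i(M_u)/\kappa\leq4C\kappa\sqrt b.
\]
The left inequality and (\ref{eq:cluster}) give the required bound for the agents of group $h$. The right inequality gives
\begin{equation}\label{eq:rest}
\frac{v_i(M_u\setminus A_h)}{\kappa-1}\geq\frac{v_i(M_u)}{\kappa}-8C\sqrt b.
\end{equation}
The other $\kappa-1$ groups in this subtree are small. Divide $M_u\setminus A_h$ among them with a new halving tree $T_{\kappa-1}$. A node of weight $\kappa'$ in that tree has at most $b\kappa'$ agents below it. By Lemmas~\ref{lem:spencer} and~\ref{lem:tree}, each of these agents receives at least the left-hand side of (\ref{eq:rest}) minus $O(\sqrt b)$. Together with (\ref{eq:cluster}) and (\ref{eq:rest}), this proves the lemma.
\end{proof}

We pass to arbitrary valuations by the reduction of \citet{MM26}. Let $D=O(\sqrt{n/k})$ be a positive integer that bounds the loss in Lemma~\ref{lem:propbounded}. Add worthless items if necessary so that $m\geq kD$. For agent $i$, let $L_i$ be her $kD$ best items, let $B_i\subseteq L_i$ be her $2D$ best items, and let $\theta_i$ be her least value for an item of $L_i$. Apply Lemma~\ref{lem:propbounded} to the valuations that are $0$ on $L_i$ and $v_i/\theta_i$ elsewhere, with $0/0=0$. This gives
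\[
v_i(A_{g(i)}\setminus L_i)\geq\frac{v_i([m])}{k}-\frac{v_i(L_i)}{k}-D\theta_i.
\]
Both $v_i(L_i)/k$ and $D\theta_i$ are at most $v_i(B_i)/2$. Hence $v_i(A_{g(i)}\cup B_i)\geq v_i([m])/k$, and the allocation is PROP$(2D)$. This proves Theorem~\ref{thm:prop}.\qed

\section{Conclusion}\label{sec:open}
Together with the results of \citet{MM26}, \citet{D26}, and \citet{SSCK26}, our theorems close every asymptotic gap left by \citet{CLS25}. In particular, up to constant factors, the best guarantees for envy-freeness and proportionality depend only on the numbers of agents and groups, and not on the individual group sizes.

Two questions remain. Our constants are large, and we do not know the sharp ones. Also, the proof of Theorem~\ref{thm:ef} relies on a topological existence theorem and gives no efficient algorithm. Can an allocation that is envy-free up to $O(\sqrt{n-k+1})$ items be found in polynomial time?

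\end{document}
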